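\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Op}{\mathcal{O}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Ne}{\mathcal{N}}
\newcommand{\co}{\mathrm{co}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Fixed Point Sets of Computable Nonexpansive Mappings]{A Short Proof of Neumann's Theorem on the Fixed Point Sets of Computable Nonexpansive Mappings}
\author{Claude}
\date{Autonomous unpublished manuscript}

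\begin{abstract}
We give a short proof of a theorem of Neumann. Let $K$ be a nonempty, bounded, convex subset of a computable Hilbert space which is computably overt and weakly co-semi-decidable. The theorem says that from a nonexpansive self-map of $K$ one can compute its fixed point set as a weakly compact set, and that from a nonempty, convex, weakly compact subset of $K$ one can compute a nonexpansive self-map with exactly these fixed points. For the first claim we observe that $y$ is fixed by $f$ if and only if $f$ moves no point away from $y$, a condition which is affine in $y$. For the second claim we take the proximal mapping of a convex function which vanishes exactly on the given set. One elementary inequality shows that this mapping is nonexpansive, identifies its fixed points, and bounds the error in computing it.
\end{abstract}

\maketitle

\section{Introduction}

A self-map $f$ of a subset $K$ of a real Hilbert space is \emph{nonexpansive} if $\norm{f(x)-f(y)}\le\norm{x-y}$ for all $x,y\in K$. It is \emph{firmly nonexpansive} if
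\[
\norm{f(x)-f(y)}^2\le\ip{x-y}{f(x)-f(y)}\quad\text{for all }x,y\in K,
\]
which is a stronger condition by the Cauchy-Schwarz inequality. We write $\Fix(f)$ for the set of fixed points of $f$. The basic result on such mappings, stated here for Hilbert space only, dates from 1965.

\begin{theorem}[Browder-G\"ohde-Kirk, \cite{Browder,Goehde,Kirk}]\label{thm:BGK}
Every nonexpansive self-map of a nonempty, bounded, closed, convex subset of a Hilbert space has a fixed point.\qed
\end{theorem}

Neumann \cite{Neumann} showed that finding such a fixed point is exactly as hard, in the sense of Weihrauch reducibility, as choosing a point in a convex set given by negative information in the weak topology. The compact case is recorded in the survey \cite{BGP}. The classification is a consequence of his main theorem \cite[Theorem 5.1]{Neumann}, restated as Theorem \ref{thm:main} below, by which the operator $\Fix$ and its multi-valued inverse are both computable.

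The original proof is the only one known to us. It begins by introducing a representation of convex sets by rational half spaces and proving it equivalent to the standard one \cite[4.9--4.12]{Neumann}. To invert $\Fix$, it averages the projections onto these half spaces, applies a theorem of Bruck \cite{Bruck} on common fixed points, and shows that projecting back onto $K$ creates no further fixed points \cite[5.2--5.4]{Neumann}. To compute this last projection, it proves that $K$ has a computable distance function and invokes a modulus of uniqueness due to Kohlenbach \cite[4.15, 2.24--2.26]{Neumann}. To compute $\Fix$ itself, it shows that the projections onto intersections of $K$ with half spaces are computable too, applies Theorem \ref{thm:BGK} to their compositions with $f$, and derives a quantitative test for a half space to miss $\Fix(f)$ \cite[5.5--5.7]{Neumann}.

In this paper we prove the same theorem without the auxiliary representation and without Bruck's theorem, and we never have to compute a distance function or a metric projection. Our starting point is that the difference
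\[
\norm{y-a}^2-\norm{y-b}^2
\]
is affine in $y$, and can therefore be evaluated when $y$ is known only weakly. With this, the computability of $\Fix$ takes a few lines. For the inverse, we add up such differences to a convex function $g$ whose zero set is the given set, and let $f(x)$ be the point $y\in K$ which minimises $g(y)+\norm{y-x}^2$. This is a self-map of $K$ by definition.

The ingredients are known, and our contribution is to put them to this use. Descriptions of fixed point sets by the half spaces determined by $x$ and $f(x)$ are familiar from the work of Bauschke and Combettes \cite{BC}; see also \cite{BCW}. Proximal mappings, their firm nonexpansiveness, and the description of their fixed points go back to Moreau \cite{Moreau}. Computing a minimiser from a quantitative form of its uniqueness is a standard method (cf.\ \cite{Kohlenbach,BBS}). From Neumann we keep the idea of a weighted sum over half spaces containing the given set. Like him, we use the computable Banach-Alaoglu theorem of Brattka \cite{Brattka}. We include proofs of what we need from these sources. Theorem \ref{thm:BGK} serves only to guarantee that $\Fix(f)$ is nonempty.

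\section{Preliminaries}

We use the language of represented spaces \cite{Pauly,Weihrauch}, with the same conventions as \cite{Neumann}. A name of a function is a program, with an oracle, which evaluates it. An algorithm for a multi-valued mapping may return different values on different names of the same input.

\begin{definition}
Let $X$ be a represented Hausdorff space. A name of a set $U\in\Op(X)$ is a program, with an oracle, which halts on a name of $x\in X$ if and only if $x\in U$. We say that it \emph{semi-decides} $U$. A name of $A\in\A(X)$ is a name of $X\setminus A\in\Op(X)$. A name of a compact set $A\in\K(X)$ semi-decides, given $U\in\Op(X)$, whether $A\subseteq U$. The computable points of $\A(X)$ are called \emph{co-semi-decidable}. A closed set $A$ is \emph{computably overt} if $A\cap U\ne\emptyset$ is semi-decidable, given $U\in\Op(X)$.
\end{definition}

Throughout, $H$ is a computable real Hilbert space and $(u_i)_i$ is the enumeration of its rational points. These form a dense $\mathbb{Q}$-linear subspace. A \emph{strong name} of $x\in H$ lists, for every $k$, a rational point within $2^{-k}$ of $x$. The vector space operations, the norm, and the inner product are computable on strong names. For $K\subseteq H$, we let $\Ne(K)$ be the space of nonexpansive self-maps of $K$, named as functions from strong names to strong names.

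A nonempty computably overt closed set $K\subseteq H$ contains a computable dense sequence \cite[Theorem 3.8]{BP}. Indeed, inside each rational ball which meets $K$ one can search for nested rational balls which meet $K$ and whose radii shrink geometrically, and take the limit of their centres.

The only estimate we need is the following classical one (cf.\ \cite{Moreau}).

\begin{lemma}\label{lem:min}
Let $C\subseteq H$ be nonempty, closed, and convex, let $g\colon C\to[0,\infty)$ be continuous and convex, and let $x\in H$. Then $F_x(y)=g(y)+\norm{y-x}^2$ has a unique minimiser $p$ on $C$, and
\begin{equation}\label{eq:growth}
\norm{y-p}^2\le F_x(y)-F_x(p)\quad\text{for all }y\in C.
\end{equation}
\end{lemma}

\begin{proof}
Let $m=\inf_C F_x$. For $y,z\in C$ and $0<t<1$, expanding the square and using the convexity of $g$ gives
\[
m\le F_x\big((1-t)z+ty\big)\le(1-t)F_x(z)+tF_x(y)-t(1-t)\norm{y-z}^2.
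\]
The case $t=\frac12$ shows that a minimising sequence is a Cauchy sequence. Its limit $p\in C$ satisfies $F_x(p)=m$. The case $z=p$ gives $(1-t)\norm{y-p}^2\le F_x(y)-m$. Letting $t\to0$ we obtain \eqref{eq:growth}, which implies uniqueness.
\end{proof}

\section{Weak Names and Weak Compactness}

The weak topology of $H$ is represented as follows \cite{BS}.

\begin{definition}
A \emph{weak name} of $y\in H$ is a name of the function $u\mapsto\ip{y}{u}$, where $u$ is given by a strong name. We write $H_w$ for $H$ with weak names, and $K_w$ for a subset $K$ with weak names. A set is \emph{weakly co-semi-decidable} if it is a computable point of $\A(H_w)$. The convex members of $\A(K_w)$ and $\K(K_w)$ form the spaces $\A^{\co}(K_w)$ and $\K^{\co}(K_w)$.
\end{definition}

A strong name yields a weak name, so the members of $\A(H_w)$ are closed in norm. Recall also that a convex subset of $H$ is weakly compact if and only if it is bounded and closed.

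The next lemma is a form of Brattka's computable Banach-Alaoglu theorem \cite{Brattka}. Its proof is the textbook one, read as an algorithm.

\begin{lemma}\label{lem:compact}
Let $K\subseteq H$ be bounded and weakly co-semi-decidable. Given $U\in\Op(K_w)$, we can semi-decide whether $U=K$. In particular, the identity $\A^{\co}(K_w)\to\K^{\co}(K_w)$ is computable.
\end{lemma}

\begin{proof}
Let $R\in\N$ bound the norm on $K$. Call $t\in\R^{\N}$ \emph{consistent} if
\[
|t_i+t_j-t_k|\le R\norm{u_i+u_j-u_k}\quad\text{for all }i,j,k.
\]
In this case $u_i\mapsto t_i$ is well-defined, additive, and $R$-Lipschitz. It therefore extends to a functional $\ip{y_t}{\cdot}$ on $H$, and the Lipschitz bound lets us compute a weak name of $y_t$ from $t$. Every $y\in K$ is of this form, with $t=(\ip{y}{u_i})_i$ in the box $\prod_i\big[-R\norm{u_i},R\norm{u_i}\big]$. Binary expansions give a computable surjection $\omega\mapsto t$ from $\{0,1\}^{\N}$ onto this box.

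On input $\omega$, run the three tests ``$t$ is inconsistent'', ``$y_t\notin K$'', and ``$y_t\in U$'' in parallel, and halt when one succeeds. A test receives an invalid name only if an earlier test in the list succeeds anyway. So this machine halts on every $\omega$ if and only if $U=K$. By K\H{o}nig's lemma, it halts on every $\omega$ if and only if there is an $s$ such that it halts on every $\omega$ within $s$ steps. For each $s$, this is a finite check.

The last claim follows since $A\subseteq U$ if and only if $U\cup(K\setminus A)=K$.
\end{proof}

\section{Characterisation of the Fixed Point Sets}

We can now state and prove the theorem.

\begin{theorem}[{Neumann, \cite[Theorem 5.1]{Neumann}}]\label{thm:main}
Let $K$ be a nonempty, bounded, convex subset of a computable Hilbert space $H$. Suppose that $K$ is weakly co-semi-decidable and computably overt. Then the following are computable:
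\begin{enumerate}[label=(\roman*)]
\item the mapping $\Fix\colon\Ne(K)\to\K^{\co}(K_w)\setminus\{\emptyset\}$;
\item its multi-valued inverse $\Fix^{-1}\colon\K^{\co}(K_w)\setminus\{\emptyset\}\rightrightarrows\Ne(K)$.
\end{enumerate}
\end{theorem}

Fix a computable dense sequence $(x_n)_n$ in $K$ and an integer $R\ge1$ which bounds the norm on $K$. For $a,b,y\in K$ put
\[
\Delta(a,b;y)=\norm{y-a}^2-\norm{y-b}^2=2\ip{y}{b-a}+\norm{a}^2-\norm{b}^2.
\]
The first expression shows that $|\Delta|\le4R^2$ and that $\Delta$ is $4R$-Lipschitz in each of $a$ and $b$. The second shows that $\Delta$ is affine in $y$, and computable from strong names of $a$ and $b$ and a \emph{weak} name of $y$.

We begin with the second claim. The first step is to turn the given set into a function.

\begin{lemma}\label{lem:zero}
Given a nonempty $A\in\K^{\co}(K_w)$, we can compute a function $g\colon K_w\to[0,\infty)$ which is convex, continuous in norm, and has zero set $A$.
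\end{lemma}

\begin{proof}
For each pair $(i,j)$, the name of $A$ lets us semi-decide whether $\Delta(x_i,x_j;z)<0$ for all $z\in A$. Enumerate the triples $(i,j,s)\in\N^3$. For the $n$th triple, put $\ell_n=\Delta(x_i,x_j;\cdot)$ if this test succeeds within $s$ steps, and $\ell_n=0$ otherwise. Let
\[
g(y)=\sum_{n\in\N}2^{-n}\max\{0,\ell_n(y)\}.
\]
Since $|\ell_n|\le4R^2$, the function $g$ is continuous, and we can evaluate it on weak names. It is convex and vanishes on $A$.

Let $y\in K\setminus A$. Lemma \ref{lem:min}, applied to the zero function on $A$ and the point $y$, yields $p\in A$ such that
\[
\Delta(p,y;z)\le-\norm{y-p}^2\ \text{ for all }z\in A,\qquad\text{whereas}\qquad\Delta(p,y;y)=\norm{y-p}^2>0.
\]
If $x_i$ and $x_j$ are close enough to $p$ and $y$, then by the Lipschitz bound $\Delta(x_i,x_j;\cdot)$ is still negative on $A$ and positive at $y$. It is then one of the $\ell_n$, so $g(y)>0$.
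\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (ii)]
Given $A$, compute $g$ as in Lemma \ref{lem:zero}. For $x\in K$, let $f(x)$ be the minimiser of
\[
F_x(y)=g(y)+\norm{y-x}^2,\qquad y\in K,
\]
provided by Lemma \ref{lem:min}. This defines $f\colon K\to K$. We derive the three required properties from \eqref{eq:growth}.

\emph{The mapping $f$ is firmly nonexpansive.} Let $p=f(x)$ and $p'=f(x')$. Adding two instances of \eqref{eq:growth}, in which the values of $g$ cancel, we get
\[
2\norm{p-p'}^2\le F_x(p')-F_x(p)+F_{x'}(p)-F_{x'}(p')=2\ip{x-x'}{p-p'}.
\]

\emph{Its fixed point set is $A$.} If $x\in A$, then $F_x(x)=0$, so $f(x)=x$. If $f(x)=x$, then \eqref{eq:growth} says that $g(x)\le g(y)$ for all $y\in K$. Choosing $y\in A$ gives $g(x)=0$, so $x\in A$.

\emph{It is computable from $g$.} Suppose we are given $k\in\N$ and a strong name of $x\in K$. We can compute the numbers $F_x(x_n)$. By density, every $y\in K$ satisfies
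\[
F_x(y)=\sup_{m\in\N}\big(g(y)+\Delta(x,x_m;y)\big).
\]
Hence the condition
\begin{equation}\label{eq:test}
F_x(y)>F_x(x_n)-4^{-k}
\end{equation}
is semi-decidable from $n$ and a weak name of $y\in K$. By Lemma \ref{lem:compact} we can search, trying all $n$ in parallel, for an $n$ such that \eqref{eq:test} holds for all $y\in K$. The search terminates, since by the continuity of $F_x$ every $x_n$ close enough to $f(x)$ qualifies. For the $n$ we find, \eqref{eq:growth} together with the case $y=f(x)$ of \eqref{eq:test} gives
\[
\norm{x_n-f(x)}^2\le F_x(x_n)-F_x(f(x))<4^{-k}.
\]
So we have computed $f(x)$ to within $2^{-k}$, uniformly in the names of $A$ and $x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (i)]
For $f\in\Ne(K)$ we have
\begin{equation}\label{eq:fix}
\Fix(f)=\{y\in K\mid\Delta(f(x_n),x_n;y)\le0\text{ for all }n\in\N\}.
\end{equation}
Indeed, by density and continuity, the condition on the right says that $\norm{y-f(x)}\le\norm{y-x}$ for all $x\in K$. A fixed point $y$ satisfies this because $f$ is nonexpansive. Conversely, the case $x=y$ gives $f(y)=y$.

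By \eqref{eq:fix}, the set $\Fix(f)$ is convex, and we can semi-decide $y\notin\Fix(f)$ from a name of $f$ and a weak name of $y\in K$. We thus obtain $\Fix(f)$ in $\A^{\co}(K_w)$, and hence in $\K^{\co}(K_w)$ by Lemma \ref{lem:compact}. It is nonempty by Theorem \ref{thm:BGK}.
\end{proof}

Neumann's description of the fixed point sets of computable mappings, and his equivalence with convex choice \cite[Theorem 5.8]{Neumann}, follow at once.

\begin{corollary}[\cite{Neumann}]
Let $K$ be as in Theorem \ref{thm:main}.
\begin{enumerate}[label=(\roman*)]
\item A set $A\subseteq K$ equals $\Fix(f)$ for some computable $f\in\Ne(K)$ if and only if it is nonempty, convex, and weakly co-semi-decidable.
\item Finding a fixed point of a given $f\in\Ne(K)$ is Weihrauch equivalent to finding a point in a given nonempty $A\in\A^{\co}(K_w)$. This holds when both problems ask for a strong name, and also when both ask for a weak name.
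\end{enumerate}
\end{corollary}

\begin{proof}
Equation \eqref{eq:fix} computably turns $f$ into $\Fix(f)\in\A^{\co}(K_w)$. Lemma \ref{lem:compact} and Theorem \ref{thm:main} (ii) computably turn a nonempty $A\in\A^{\co}(K_w)$ into some $f$ with $\Fix(f)=A$. Neither translation changes the set of solutions, which proves (ii). For (i), note in addition that a subset of the weakly co-semi-decidable set $K$ is computable in $\A(K_w)$ if and only if it is computable in $\A(H_w)$.
\end{proof}

\section{Further Results}

Our algorithms access $K$ only through a bound, a dense sequence, and a name in $\A(H_w)$. Theorem \ref{thm:main} therefore holds uniformly in these data.

The first claim also extends to a larger class of mappings. A mapping $f\colon K\to K$ is \emph{pseudocontractive} if $\ip{f(x)-f(y)}{x-y}\le\norm{x-y}^2$ for all $x,y\in K$. Here a well-known argument of Minty \cite{Minty} takes the place of \eqref{eq:fix}.

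\begin{proposition}
Let $K$ be as in Theorem \ref{thm:main}. Given a continuous pseudocontractive $f\colon K\to K$ with $\Fix(f)\ne\emptyset$, we can compute $\Fix(f)\in\K^{\co}(K_w)$, and hence a firmly nonexpansive self-map of $K$ with the same fixed points.
\end{proposition}

\begin{proof}
We claim that $y\in K$ is fixed if and only if $\ip{x-f(x)}{x-y}\ge0$ for all $x\in K$. For a fixed point $y$ this is a rearrangement of pseudocontractivity. Conversely, put $x=y+t(f(y)-y)$ with $0<t<1$, divide by $t$, and let $t\to0$. This gives $-\norm{f(y)-y}^2\ge0$.

The condition is affine in $y$, and by continuity it suffices to test it for the points $x=x_n$. So we obtain $\Fix(f)$ as in the proof of Theorem \ref{thm:main} (i), and the proof of Theorem \ref{thm:main} (ii) supplies the firmly nonexpansive mapping.
\end{proof}

\end{document}
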